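\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,bm,amsthm}
\usepackage{enumerate,cite}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bl}{\bm{\lambda}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{A Short Proof of the Explicit Rate Region of\\
Symmetric Multilevel Diversity Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo and Yeung described the rate region of $L$-level symmetric multilevel
diversity coding (SMDC) by an explicit finite set of linear inequalities, and
showed that none of them is redundant. Their proof starts from an uncountable
description due to Yeung and Zhang and requires two long inductions on $L$. In
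this paper, we give a short and self-contained proof. We cut the sorted rates
into layers and fill the layers greedily with the sources. Either this produces
a superposition code, or it stops after tracing a lattice path, and the path is
a violated inequality of Guo and Yeung. The same paths give the irredundancy
and the converse coding theorem. As by-products, achievability can be decided
with one sort and $O(L)$ arithmetic operations, and the number of inequalities
up to symmetry is a sum of Catalan numbers.
\end{abstract}

\section{Introduction}
{\it Multilevel diversity coding} goes back to Roche \cite{roche92} and Yeung
\cite{yeung95}. In its symmetric form (SMDC), $L$ independent sources are
encoded by $L$ encoders, and the outputs of any $\alpha$ encoders must suffice
to recover the first $\alpha$ sources. Priority encoding transmission
\cite{pet} is a closely related model. The simplest strategy,
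{\it superposition coding}, treats each source separately.

Roche, Yeung, and Hau \cite{ryh} showed that this strategy is optimal for
$L=3$, and that it attains the minimum sum rate for every $L$. Yeung and Zhang
\cite{yz} proved its optimality in general. They described the rate region by
one inequality for each nonnegative coefficient vector, with a constant term
defined through linear programs. Jiang {\it et al.} \cite{jml} recast the
converse of \cite{yz} in terms of fractional covers. Secure and distributed
variants were studied in \cite{secure,jml,xiao}.

Guo and Yeung \cite{gy} made the region explicit. They solved the linear
programs, singled out a finite set $\cG_L$ of coefficient vectors, and proved
that the corresponding inequalities are sufficient and irredundant. For
sufficiency, they decompose an arbitrary coefficient vector, together with its
constant terms, into members of $\cG_L$ by induction on $L$. For irredundancy,
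a second induction shows that the members of $\cG_L$ cannot be decomposed
further. The argument occupies thirteen lemmas, two propositions, and seven
appendices, and it also draws on \cite{yz}. We know of no other proof.

We work with a rate tuple instead of a coefficient vector. If
$R_1\le\cdots\le R_L$, then encoders $j,\ldots,L$ share a {\it layer} of
thickness $R_j-R_{j-1}$. Any $\alpha$ encoders include at least $\alpha-j+1$ of
these, so with an erasure code, one unit of the layer can carry $\alpha-j+1$
units of source $\alpha$. It remains to assign layers to sources, and doing so
in the natural order turns out to be enough. The paper contains the following.
\begin{enumerate}
\item A proof of the main theorem of \cite{gy} and of the irredundancy of its
inequalities (Theorems~\ref{thm-region} and~\ref{thm-irr}). It rests on two
short lemmas, and uses neither induction on $L$ nor the strong duality theorem.
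\item A test for achievability with $O(L)$ arithmetic operations after sorting,
and the exact number of inequalities up to symmetry (Theorem~\ref{thm-check}).
A polynomial-time test was asked for in \cite[Sec.~VII]{gy}.
\item A direct proof of the subset entropy inequality of \cite{gy}, and hence
of the converse (Theorems~\ref{thm-entropy} and~\ref{thm-coding}). Thus no
result of \cite{yz} or \cite{gy} is assumed anywhere.
\end{enumerate}

The statements of Theorems~\ref{thm-f}--\ref{thm-irr} and~\ref{thm-entropy} are
due to Guo and Yeung, and the optimality of superposition coding is due to
Yeung and Zhang. Our tools are also classical. The greedy procedure is the
north-west corner rule for transportation problems \cite{hoffman,hv}, here with
gains, and our path weights are its usual row and column multipliers.
Lemma~\ref{lem-f}(ii) is McNaughton's wrap-around rule \cite{mcn}. Equal-rate
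erasure codes on subsets of the encoders are standard building blocks in this
subject; see, e.g., \cite{secure}. The converse follows the pattern of
\cite{ryh,yz,jml}. What we add is the observation that $\cG_L$ consists exactly
of the multipliers of the north-west corner rule, up to permutation, and the
proofs that follow from it.

Section~\ref{sec-form} sets up the problem and Section~\ref{sec-res} evaluates
the constant terms. Section~\ref{sec-main} proves the main theorem and the
irredundancy. Section~\ref{sec-check} treats the test and the count,
Section~\ref{sec-ent} gives the converse, and Section~\ref{sec-conc} concludes.

\section{Problem Formulation and Known Results}\label{sec-form}
\subsection{Problem Formulation}
Let $L\ge2$ and $\cL=\{1,\ldots,L\}$. Consider independent memoryless sources
$X_1,\ldots,X_L$ on finite alphabets $\mathcal{X}_1,\ldots,\mathcal{X}_L$, and
write $h_\alpha=H(X_\alpha)$. In a code of length $n$, encoder $l$ maps the
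source blocks $(X_1^n,\ldots,X_L^n)$ to $W_l\in\{1,\ldots,M_l\}$. For each
nonempty $U\subseteq\cL$, a decoder estimates $(X_1^n,\ldots,X_{|U|}^n)$ from
$W_U=(W_l:l\in U)$. A tuple $\bm{R}\ge\bm{0}$ is {\it achievable} if, for every
$\epsilon>0$ and all large $n$, some code has $\log M_l\le n(R_l+\epsilon)$ for
all $l$ and error probability at most $\epsilon$ at every decoder. The
achievable tuples form the region $\cR$.

The {\it superposition region} $\cR_{\sup}$ consists of the tuples
$R_l=\sum_{\alpha\in\cL}r_l^\alpha$, where $r_l^\alpha\ge0$ and
\begin{equation}\label{eq-sup}
\sum_{l\in U}r_l^\alpha\ge h_\alpha\quad\text{whenever }|U|=\alpha .
\end{equation}
The inclusion $\cR_{\sup}\subseteq\cR$ is the standard random binning argument
\cite{cover}. Encoder $l$ sends, for each $\alpha$, an independent random bin
index of $X_\alpha^n$ at a rate slightly above $r_l^\alpha$. Any $\alpha$ or
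more encoders then supply bin indices of total rate above $h_\alpha$, and these
determine $X_\alpha^n$ with probability tending to one.

\subsection{Known Results}
Let $\mathbb{R}_+^L$ denote the set of nonzero vectors with nonnegative
entries. Call $\bl\in\mathbb{R}_+^L$ {\it ordered} if
$\lambda_1\ge\cdots\ge\lambda_L$. For any $\bl$, put
\[
T_j(\bl)=\lambda_j+\cdots+\lambda_L,\qquad T_{L+1}(\bl)=0 .
\]
Following \cite{yz}, an {\it $\alpha$-resolution} for $\bl$ gives a weight
$c(U)\ge0$ to each $\alpha$-subset $U$ of $\cL$ in such a way that
\begin{equation}\label{eq-res}
\sum_{U\ni l}c(U)\le\lambda_l\quad\text{for all }l\in\cL .
\end{equation}
Let $f_\alpha(\bl)$ be the largest possible total weight $\sum_Uc(U)$, and call
a resolution {\it optimal} if it attains this value. Permuting the entries of
$\bl$ does not change $f_\alpha(\bl)$.

The coefficient vectors of \cite{gy} are generated as follows. Choose
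$\zeta\in\cL$ and integers $\theta_1,\ldots,\theta_\zeta$ with
\begin{equation}\label{eq-theta}
\theta_\zeta=0,\qquad 1\le\theta_j\le\theta_{j+1}+1\quad(1\le j<\zeta).
\end{equation}
Set $\lambda_j=0$ for $j>\zeta$, set $\lambda_\zeta=1$, and set
\begin{equation}\label{eq-rec}
\lambda_j=T_{j+1}(\bl)/\theta_j\quad\text{for }j=\zeta-1,\ldots,1 .
\end{equation}
These vectors form $\cG_L^0$, and $\cG_L$ is the set of all their permutations.
Let $\cR^*$ be the set of $\bm{R}\ge\bm{0}$ that satisfy
\begin{equation}\label{eq-ineq}
\bl\cdot\bm{R}\ge\sum_{\alpha=1}^Lf_\alpha(\bl)h_\alpha
\end{equation}
for all $\bl\in\cG_L$. The main theorem of \cite{gy} states that
$\cR_{\sup}=\cR^*$. The regions $\cR$, $\cR_{\sup}$, and $\cR^*$ are all
invariant under permutations of the encoders.

\section{Optimal Resolutions}\label{sec-res}
We shall use the following fact twice: if $U\subseteq\cL$, $|U|=\alpha$, and
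$1\le j\le\alpha$, then
\begin{equation}\label{eq-count}
|U\cap\{j,\ldots,L\}|\ge\alpha-j+1 .
\end{equation}

\begin{lemma}\label{lem-f}
Let $\alpha\in\cL$ and let $\bl\in\mathbb{R}_+^L$, not necessarily ordered.
\begin{enumerate}[(i)]
\item $T_j(\bl)\ge(\alpha-j+1)f_\alpha(\bl)$ for $1\le j\le\alpha$.
\item If $t>0$ and $\sum_l\min\{\lambda_l,t\}\ge\alpha t$, then
$f_\alpha(\bl)\ge t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), sum \eqref{eq-res} over $l\ge j$ and use \eqref{eq-count}.

For (ii), lay half-open intervals $I_1,\ldots,I_L$ of lengths
$\min\{\lambda_l,t\}$ end to end, starting at $0$. They cover $[0,\alpha t)$.
For $s\in[0,t)$, the points $s,s+t,\ldots,s+(\alpha-1)t$ lie in $\alpha$
different intervals; let $U(s)$ be the set of their indices. Define $c(U)$ as
the measure of $\{s:U(s)=U\}$. The total weight is $t$, and
$\sum_{U\ni l}c(U)$ is the length of $I_l\cap[0,\alpha t)$, which is at most
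$\lambda_l$.
\end{proof}

The closed form in \cite[Theorem~1]{gy} follows at once.

\begin{theorem}\label{thm-f}
If $\bl$ is ordered and $\alpha\in\cL$, then
\[
f_\alpha(\bl)=\min_{1\le j\le\alpha}\frac{T_j(\bl)}{\alpha-j+1}.
\]
\end{theorem}
\begin{proof}
Call the minimum $t$. By Lemma~\ref{lem-f}(i), $f_\alpha(\bl)\le t$, so we may
assume $t>0$. If exactly $m$ entries of $\bl$ are at least $t$, then
$\sum_l\min\{\lambda_l,t\}=mt+T_{m+1}(\bl)$. This is at least $\alpha t$,
trivially if $m\ge\alpha$ and by the choice of $t$ otherwise. Now apply
Lemma~\ref{lem-f}(ii).
\end{proof}

\section{The Sufficient and Irredundant Inequalities}\label{sec-main}
A {\it cell} is a pair $(j,\alpha)$ with $1\le j\le\alpha\le L$. Its row $j$
stands for a layer and its column $\alpha$ for a source. A {\it path} is a
sequence of cells that starts at $(1,1)$, increases one coordinate by $1$ at
each step, and ends at a diagonal cell $(\zeta,\zeta)$. We allow $\zeta=1$.

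Given a path $P$, consider the following equations in the unknowns
$t_1,\ldots,t_\zeta$ and $\phi_1,\ldots,\phi_\zeta$:
\begin{equation}\label{eq-path}
t_j=(\alpha-j+1)\,\phi_\alpha\quad\text{for all }(j,\alpha)\in P .
\end{equation}
Walk along $P$ backwards. Each step enters one new row or one new column, and
so determines one new unknown. Hence \eqref{eq-path} has a unique solution with
$\phi_\zeta=1$. This solution is positive, and every other solution is a
multiple of it. Extend it by $t_j=\phi_j=0$ for $j>\zeta$, and define
$\bl^P$ by
\[
\lambda^P_j=t_j-t_{j+1},\qquad\text{so that}\quad T_j(\bl^P)=t_j .
\]

\begin{example}
In the array below, the cells of a path are marked by their values of
$\alpha-j+1$.
\[
\begin{array}{c|cccc|c}
j\backslash\alpha&1&2&3&4&t_j\\\hline
1&1&2&3&\cdot&6\\
2& &\cdot&2&\cdot&4\\
3& & &1&2&2\\
4& & & &1&1\\\hline
\phi_\alpha&6&3&2&1&
\end{array}
\]
Here $\bl^P=(2,2,1,1)$. By the next lemma, the path represents the inequality
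\[
2R_1+2R_2+R_3+R_4\ge6h_1+3h_2+2h_3+h_4 .
\]
\end{example}

\begin{lemma}\label{lem-path}
The map $P\mapsto\bl^P$ is a bijection from the set of paths onto $\cG_L^0$.
The vector $\bl^P$ is ordered, its smallest nonzero entry is $1$, and
$f_\alpha(\bl^P)=\phi_\alpha$ for all $\alpha\in\cL$.
\end{lemma}
\begin{proof}
Write $\bl=\bl^P$, and let $(j,a_j)$ be the last cell of $P$ in row $j$. For
$j<\zeta$, the next cell is $(j+1,a_j)$, and \eqref{eq-path} at these two cells
gives
\begin{equation}\label{eq-a}
\lambda_j=\phi_{a_j},\qquad T_{j+1}(\bl)=(a_j-j)\lambda_j .
\end{equation}
This also holds for $j=\zeta$, where $a_\zeta=\zeta$ and $\lambda_\zeta=1$.
Paths ending at $(\zeta,\zeta)$ correspond one-to-one to integer sequences with
$a_\zeta=\zeta$ and $j+1\le a_j\le a_{j+1}$ for $j<\zeta$. With
$\theta_j=a_j-j$, these conditions are \eqref{eq-theta}, and \eqref{eq-a} is
the recursion \eqref{eq-rec}. Since $\bl$ determines $\zeta$ and the
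$\theta_j$, the map is a bijection.

For a step $(j,\alpha)\to(j,\alpha+1)$ of $P$, equation \eqref{eq-path} gives
\begin{equation}\label{eq-ratio}
\frac{\phi_{\alpha+1}}{\phi_\alpha}=1-\frac1{\alpha-j+2}.
\end{equation}
So $\phi_1>\cdots>\phi_\zeta$, and by \eqref{eq-a},
$\lambda_1\ge\cdots\ge\lambda_\zeta=1$.

Let $\alpha\le\zeta$ and pick $(j,\alpha)\in P$. We have $a_l\le\alpha$ for
$l<j$ and $a_l\ge\alpha$ for $j\le l\le\zeta$. Thus $\lambda_l\ge\phi_\alpha$
for $l<j$ and $\lambda_l\le\phi_\alpha$ for $l\ge j$, whence
\[
\sum_l\min\{\lambda_l,\phi_\alpha\}=(j-1)\phi_\alpha+t_j=\alpha\phi_\alpha .
\]
Lemma~\ref{lem-f} now yields
$\phi_\alpha\le f_\alpha(\bl)\le t_j/(\alpha-j+1)=\phi_\alpha$. For
$\alpha>\zeta$, it yields $f_\alpha(\bl)\le t_\alpha=0$.
\end{proof}

For a rate tuple $\bm{R}$, let $d_j=R_j-R_{j-1}$, where $R_0=0$. Then for every
$\bl$,
\begin{equation}\label{eq-abel}
\bl\cdot\bm{R}=\sum_{j=1}^LT_j(\bl)\,d_j .
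\end{equation}
An {\it allocation} puts a number $x_{j\alpha}\ge0$ on each cell; we set
$x_{j\alpha}=0$ for $j>\alpha$. The amount of layer $j$ that it uses and the
amount of source $\alpha$ that it carries are, respectively,
\[
u_j=\sum_\alpha x_{j\alpha},\qquad
v_\alpha=\sum_j(\alpha-j+1)x_{j\alpha}.
\]

\begin{theorem}\label{thm-region}
$\cR_{\sup}=\cR^*$.
\end{theorem}
\begin{proof}
Let $\bm{R}\in\cR_{\sup}$ and $\bl\in\mathbb{R}_+^L$. If $c$ is an optimal
$\alpha$-resolution for $\bl$, then \eqref{eq-res} and \eqref{eq-sup} give
\[
\sum_l\lambda_lr_l^\alpha\ge\sum_Uc(U)\sum_{l\in U}r_l^\alpha
\ge f_\alpha(\bl)h_\alpha .
\]
Summing over $\alpha$ gives \eqref{eq-ineq}, so $\cR_{\sup}\subseteq\cR^*$.

For the other inclusion, we show that every $\bm{R}\ge\bm{0}$ lies in
$\cR_{\sup}$ or violates one of the inequalities. By symmetry, assume
$R_1\le\cdots\le R_L$, so that all $d_j\ge0$. Start at $(1,1)$ with the zero
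allocation. At the current cell $(j,\alpha)$, raise $x_{j\alpha}$ as far as the
constraints $u_j\le d_j$ and $v_\alpha\le h_\alpha$ allow. Then proceed as
follows.
\begin{itemize}
\item If $v_\alpha=h_\alpha$, move to $(j,\alpha+1)$, or stop with
{\it success} if $\alpha=L$.
\item Otherwise $u_j=d_j$. Move to $(j+1,\alpha)$, or stop with {\it failure}
if $j=\alpha$.
\end{itemize}
The procedure stops after visiting at most $2L-1$ cells.

{\it Success.} Here $v_\alpha=h_\alpha$ for all $\alpha$. Put
$r_l^\alpha=\sum_{j\le l}x_{j\alpha}$. For $|U|=\alpha$, \eqref{eq-count} gives
\[
\sum_{l\in U}r_l^\alpha=\sum_j|U\cap\{j,\ldots,L\}|\,x_{j\alpha}
\ge v_\alpha=h_\alpha .
\]
Also $\sum_\alpha r_l^\alpha=\sum_{j\le l}u_j\le\sum_{j\le l}d_j=R_l$. Adding
the unused rate to $r_l^1$ shows that $\bm{R}\in\cR_{\sup}$.

{\it Failure.} The visited cells form a path $P$ ending at some
$(\zeta,\zeta)$, and the allocation vanishes off $P$. We have $u_j=d_j$ for
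$j\le\zeta$, $v_\alpha=h_\alpha$ for $\alpha<\zeta$, and $v_\zeta<h_\zeta$. By
\eqref{eq-abel} and \eqref{eq-path},
\[
\bl^P\cdot\bm{R}=\sum_{(j,\alpha)\in P}t_jx_{j\alpha}
=\sum_{\alpha\le\zeta}\phi_\alpha v_\alpha
<\sum_{\alpha\le\zeta}\phi_\alpha h_\alpha .
\]
By Lemma~\ref{lem-path}, this says that $\bm{R}$ violates \eqref{eq-ineq} for
$\bl^P\in\cG_L^0$. The theorem is proved.
\end{proof}

\begin{remark}
The first part of the proof applies to all $\bl\in\mathbb{R}_+^L$. So we also
recover the description of $\cR_{\sup}$ in \cite{yz}, in which \eqref{eq-ineq}
is imposed for every such $\bl$.
\end{remark}

To see that an inequality is needed, we build a rate tuple from its path.

\begin{theorem}\label{thm-irr}
Suppose that $h_\alpha>0$ for all $\alpha$. For each $\bl\in\cG_L$, there is a
nonnegative rate tuple that violates \eqref{eq-ineq} for $\bl$ and satisfies it
for every other member of $\cG_L$.
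\end{theorem}
\begin{proof}
By symmetry, let $\bl=\bl^P$, where $P$ ends at $(\zeta,\zeta)$. Take an
allocation that is positive exactly on $P$ and on the cells $(\alpha,\alpha)$
with $\alpha>\zeta$. Scale its columns so that $v_\alpha=h_\alpha$ for all
$\alpha$. Define $\bm{R}$ by $d_j=u_j$ for $j\le\zeta$ and $d_j=u_j+1$ for
$j>\zeta$. All entries of $\bm{R}$ are positive. For any $\bm{\mu}\in\cG_L$,
\eqref{eq-abel} gives
\begin{multline*}
\bm{\mu}\cdot\bm{R}-\sum_\alpha f_\alpha(\bm{\mu})h_\alpha
=\sum_{j>\zeta}T_j(\bm{\mu})\\
+\sum_{j\le\alpha}x_{j\alpha}
\big[T_j(\bm{\mu})-(\alpha-j+1)f_\alpha(\bm{\mu})\big],
\end{multline*}
where the last sum runs over all cells. Every term on the right is nonnegative
by Lemma~\ref{lem-f}(i), and all of them vanish for $\bm{\mu}=\bl$ by
Lemma~\ref{lem-path}.

Conversely, suppose that they all vanish. Then $T_j(\bm{\mu})=0$ for $j>\zeta$,
and the numbers $T_j(\bm{\mu})$ and $f_\alpha(\bm{\mu})$ solve \eqref{eq-path}.
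Hence $\bm{\mu}$ is a multiple of $\bl$. Both have smallest nonzero entry $1$,
so $\bm{\mu}=\bl$.

Thus $\bm{R}$ satisfies the inequality for $\bl$ with equality and the finitely
many others strictly. For small $\epsilon>0$, the tuple
$\bm{R}-\epsilon(1,\ldots,1)$ is as required.
\end{proof}

\begin{remark}
Positivity of the entropies is implicit in \cite[Theorem~3]{gy}, and it cannot
be dropped. If $L=2$ and $h_2=0$, then $R_1+R_2\ge2h_1+h_2$ follows from
$R_1\ge h_1$ and $R_2\ge h_1$. No other theorem here needs this assumption.
\end{remark}

\section{Checking a Rate Tuple}\label{sec-check}
The violated inequality found in the proof of Theorem~\ref{thm-region} always
comes from $\cG_L^0$. So, as observed in \cite{gy}, only these inequalities
matter for a nondecreasing rate tuple. It was shown there that
$2^{L-1}\le|\cG_L^0|\le L!$. We now count the inequalities exactly, and show
that there is no need to list them.

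\begin{theorem}\label{thm-check}
\begin{enumerate}[(i)]
\item $\displaystyle|\cG_L^0|=\sum_{k=0}^{L-1}\frac1{k+1}\binom{2k}{k}$.
\item Given $h_1,\ldots,h_L$ and $\bm{R}\ge\bm{0}$, one sort and $O(L)$
arithmetic operations and comparisons suffice to decide whether
$\bm{R}\in\cR^*$. They also produce an allocation if the answer is yes, and a
violated inequality if it is no.
\end{enumerate}
\end{theorem}
\begin{proof}
The paths ending at $(k+1,k+1)$ are the Dyck paths with $2k$ steps, which are
counted by the Catalan number $\frac1{k+1}\binom{2k}{k}$ \cite{stanley}. So (i)
follows from Lemma~\ref{lem-path}.

For (ii), sort $\bm{R}$ and run the procedure in the proof of
Theorem~\ref{thm-region}, keeping track of the current $u_j$ and $v_\alpha$.
Each of the at most $2L-1$ cells costs $O(1)$ operations. On failure, one
backward walk along the path solves \eqref{eq-path}.
\end{proof}

\begin{remark}
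For $L=1,\ldots,5$, the formula gives $1,2,4,9,23$, in agreement with the
tables of \cite{gy}. It grows as $\Theta(4^LL^{-3/2})$. Polynomial-time
decidability alone could also be obtained from the ellipsoid method \cite{gls},
since \eqref{eq-sup} can be checked by sorting each
$(r_1^\alpha,\ldots,r_L^\alpha)$.
\end{remark}

\section{Subset Entropy Inequality and the Converse}\label{sec-ent}
It remains to show that $\cR^*$ is an outer bound on $\cR$. For this we need
the conditional form of \cite[Theorem~5]{gy}, which is the case $\bl\in\cG_L$
of the subset entropy inequality of \cite{yz}. The path of $\bl$ provides all
the resolutions at once.

\begin{theorem}\label{thm-entropy}
For each $\bl\in\cG_L$, there are optimal $\alpha$-resolutions $c_\alpha$,
$\alpha\in\cL$, such that
\begin{equation}\label{eq-ent}
\sum_{|U|=\alpha}c_\alpha(U)H(W_U|Z)\ge
\sum_{|V|=\alpha+1}c_{\alpha+1}(V)H(W_V|Z)
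\end{equation}
for $1\le\alpha<L$ and all finite-valued random variables $W_1,\ldots,W_L,Z$.
\end{theorem}
\begin{proof}
By symmetry, let $\bl=\bl^P$, where $P$ ends at $(\zeta,\zeta)$. For
$\alpha>\zeta$, take $c_\alpha=0$. This is optimal, and it makes \eqref{eq-ent}
trivial for $\alpha\ge\zeta$.

Define random sets $U_\zeta\supset\cdots\supset U_1$, starting from
$U_\zeta=\{1,\ldots,\zeta\}$. If $(j,\alpha)\to(j,\alpha+1)$ is a step of $P$,
obtain $U_\alpha$ from $U_{\alpha+1}$ by deleting a uniformly chosen element of
\[
B=U_{\alpha+1}\cap\{j,\ldots,L\}.
\]
The previous deletions came from steps in rows $j$ and beyond, so
$1,\ldots,j-1$ are still present and $|B|=\alpha-j+2$. By \eqref{eq-ratio},
each element of $B$ survives with probability
$1-1/|B|=\phi_{\alpha+1}/\phi_\alpha$. Put
\[
c_\alpha(U)=\phi_\alpha\Pr\{U_\alpha=U\}.
\]
An index $l\le\zeta$ that is still present is at risk in this step exactly when
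$j\le l$, that is, when $\alpha<a_l$. The survival probabilities telescope, and
by \eqref{eq-a},
\[
\sum_{U\ni l}c_\alpha(U)=\phi_\alpha\Pr\{l\in U_\alpha\}
=\phi_{\max\{\alpha,a_l\}}\le\lambda_l .
\]
Indices $l>\zeta$ never occur. So $c_\alpha$ is an $\alpha$-resolution, and it
is optimal because its total weight is $\phi_\alpha=f_\alpha(\bl)$.

Now fix a value $V$ of $U_{\alpha+1}$. Since conditioning does not increase
entropy, the chain rule gives
\[
\sum_{b\in B}H(W_b|W_{V\setminus\{b\}},Z)\le H(W_V|Z).
\]
Each summand equals $H(W_V|Z)-H(W_{V\setminus\{b\}}|Z)$. Therefore
\[
\frac1{|B|}\sum_{b\in B}H(W_{V\setminus\{b\}}|Z)
\ge\frac{\phi_{\alpha+1}}{\phi_\alpha}H(W_V|Z).
\]
Multiplying by $\phi_\alpha$ and averaging over $V$ gives \eqref{eq-ent}.
\end{proof}

\begin{remark}
The last paragraph is the usual proof of Han's inequality \cite{han}. Passing
weight from a set to its subsets in this way is an instance of the
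fractional-cover scheme of \cite{jml}. Here the path makes the covers explicit.
\end{remark}

\begin{theorem}\label{thm-coding}
$\cR=\cR_{\sup}=\cR^*$.
\end{theorem}
\begin{proof}
We know that $\cR^*=\cR_{\sup}\subseteq\cR$. Let $\bm{R}\in\cR$ and
$\bl\in\cG_L$, and take a code for given $\epsilon$ and $n$. Put
$Z_\alpha=(X_1^n,\ldots,X_\alpha^n)$, with $Z_0$ constant, and
$\delta=1/n+\epsilon\sum_i\log|\mathcal{X}_i|$. For $|U|=\alpha$, the
independence of the sources and Fano's inequality give
\begin{align*}
H(W_U|Z_{\alpha-1})-H(W_U|Z_\alpha)&=I(W_U;X_\alpha^n|Z_{\alpha-1})\\
&\ge n(h_\alpha-\delta).
\end{align*}
With the resolutions of Theorem~\ref{thm-entropy}, let
$Q_\alpha=\sum_Uc_\alpha(U)H(W_U|Z_{\alpha-1})$ for $\alpha\in\cL$, and let
$Q_{L+1}=0$. The last display, followed by \eqref{eq-ent} with $Z=Z_\alpha$
when $\alpha<L$, shows that
\[
Q_\alpha\ge nf_\alpha(\bl)(h_\alpha-\delta)+Q_{\alpha+1}.
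\]
Also $Q_1\le\sum_l\lambda_lH(W_l)\le n\sum_l\lambda_l(R_l+\epsilon)$. Hence
\[
\sum_l\lambda_l(R_l+\epsilon)\ge\sum_\alpha f_\alpha(\bl)(h_\alpha-\delta).
\]
Letting $n\to\infty$ and then $\epsilon\to0$ gives \eqref{eq-ineq}. Thus
$\cR\subseteq\cR^*$.
\end{proof}

\section{Conclusion and Remarks}\label{sec-conc}
Up to symmetry, the inequalities of Guo and Yeung are the lattice paths along
which a greedy allocation of layers to sources can fail. Running the allocation
proves that they are sufficient. Putting positive mass on a path proves that
its inequality is irredundant. Deleting encoders at random along the path
proves that it holds for every code.

Although the region has exponentially many facets, a rate tuple can be tested
by following a single path. It would be interesting to know whether the secure
and distributed variants in \cite{secure,jml,xiao} have similar descriptions.

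\end{document}
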